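\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\l{\lambda}
\def\d{\delta}
\def\b{\beta}
\def\g{\gamma}
\def\G{\Gamma}
\def\Om{\Omega}
\def\om{\omega}
\def\tht{\theta}
\def\k{\varkappa}
\def\iu{\mathrm{i}}
\def\E{\mathrm{e}}
\def\di{\,\mathrm{d}}
\def\I{\mathrm{I}}
\def\Odr{\mathcal{O}}
\def\He{\mathcal{H}_\e}
\def\nn{\mathfrak{n}}
\def\EE{\mathfrak{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}

\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\allowdisplaybreaks

\begin{center}
\Large{\textbf{On a waveguide with frequently alternating boundary conditions: absence of spectral gaps}}
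\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Laplacian in a planar strip with the Dirichlet condition on one side and periodically alternating Dirichlet and Neumann (or Robin) conditions on the other. Borisov, Bunoiu and Cardone conjectured that its spectrum has no gaps when the period is small. We prove this conjecture, with a bound on the period that does not depend on the lengths of the alternating parts. We also prove the Bethe--Sommerfeld conjecture for this model when the period is at most one fifth of the width, and we show that for an arbitrary period almost all gaps are closed. The proofs rest on two high-energy formulas valid for every period: an asymptotics for the integrated density of states with the error $\Odr(\ln^2\l)$, and a trace formula with a power saving for the Fourier coefficients of the Floquet counting function.
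\end{abstract}

\section{Introduction}

Two identical quantum waveguides coupled through a periodic array of windows can be described by the Laplacian in a single strip, with the Dirichlet condition on the upper side and alternating Dirichlet and Neumann conditions on the lower side. The case of a small period $\e\pi$ was first analyzed by Borisov and Cardone \cite{BC} and then by Borisov, Bunoiu and Cardone \cite{BBC1}, \cite{BBC2}. Depending on the size of the Dirichlet parts, the alternation is replaced as $\e\to+0$ by the Dirichlet \cite{BC}, Neumann \cite{BBC1} or Robin \cite{BBC2} condition. In all three regimes these papers establish norm resolvent convergence, describe the first band functions, and expand the bottom of the spectrum to all orders.

These results leave open what the spectrum is as a set, since resolvent convergence controls only a bounded range of energies. The problem goes back to \cite{BC}. In \cite[Sec.~2]{BBC2} it is singled out, under the name of the \emph{gap conjecture}, as the main open question on the model. The authors ask whether the number of gaps is finite, and they conjecture that there are no gaps at all. The best result known to us is due to Borisov \cite{B18}: for small $\e$ there are no gaps below a certain energy of order $\e^{-6}$.

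Finiteness of the number of gaps is the subject of the Bethe--Sommerfeld conjecture. In the whole space it is proved for wide classes of lower order perturbations of the Laplacian, see \cite{DT}, \cite{Sk}, \cite{P}, \cite{PS}. For bounded $\e\pi$-periodic perturbations of the Dirichlet Laplacian in a strip of width $\pi$, it was proved by Beeken \cite{Be} for $\e<1/8$ and by Borisov \cite{B19} for $\e<0.2024\ldots$ The latter paper also shows that such operators have no gaps if $\e$ is small.

The argument in \cite{DT}, \cite{Be}, \cite{B19} is perturbative. The number of unperturbed Floquet eigenvalues below $\l$ varies with the quasimomentum by at least $c\e^{-1/2}\l^{1/4}$, and a bounded perturbation is too weak to destroy this oscillation. A change in the type of the boundary condition is much stronger. It shifts the counting function by a quantity of order $\e\l^{1/2}$, which exceeds $\e^{-1/2}\l^{1/4}$ precisely when $\l\gg\e^{-6}$. Beyond this energy one has to work with the perturbed operator itself, and this operator admits no separation of variables.

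In the present paper we prove the gap conjecture (Theorem~\ref{th1}). The result is uniform in the lengths of the alternating parts, so it covers all three homogenization regimes at once. We allow any fixed number of Dirichlet parts per period, a bounded Robin coefficient and a bounded potential. For $\e\leqslant1/5$, which is practically the range obtained in \cite{B19} for bounded perturbations, we prove that the number of gaps is finite and we estimate the overlap of the bands (Theorem~\ref{th2}). For $\e>1/5$ we do not obtain finiteness, but we prove that the open gaps have density zero (Theorem~\ref{th3}). All this follows from asymptotic formulas for the Fourier coefficients of the perturbed counting function (Theorem~\ref{th4}). They hold for every period and require no averaging in the energy.

Our technique uses no homogenization. The main step is to separate the waves travelling to the right from those travelling to the left. A point where the boundary condition changes mixes the $\l^{1/2}$ propagating transversal modes strongly. We show that it nevertheless couples the two directions, in effect, only through a subspace of dimension $\Odr(\ln^2\l)$. This reduces the counting function to that of a first order system with an explicit unitary monodromy matrix. The traces of the powers of this matrix are then written as absolutely convergent averages of scalar exponential sums.

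Several ingredients come from elsewhere. Detecting the spectrum by the Fourier coefficients of the counting function is the idea of Dahlberg and Trubowitz \cite{DT}. The final comparison of the first and third coefficients follows \cite{B19}. Rational approximation is a known tool for showing that a function of an operator changes by an almost low rank operator under a rank one perturbation, see \cite{BCKS}. Our trace formula has the shape predicted in physics for pseudo-integrable billiards \cite{RB}, and unitary transfer matrices were used to derive such formulas semiclassically by Bogomolny \cite{Bo1}, \cite{Bo2}.

The paper is organized as follows. Section~2 contains the setting and the theorems. In Section~3 we pass to the first order system and find the density of states. The trace formula is proved in Section~4, and the statements on the gaps in Section~5.

\section{Statement of the problem and main results}

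Let $\Om:=\{x=(x_1,x_2)\in\RR^2: 0<x_2<\pi\}$, and let $\G_+$ and $\G_-$ be the upper and lower sides of this strip. The period is $a:=\e\pi$, where $\e>0$. We fix an integer $n\geqslant1$, take arbitrary points
\begin{equation*}
0=t_0<t_1<\ldots<t_{2n}=a,
\end{equation*}
and put $I_i:=(t_{i-1},t_i)$, $l_i:=t_i-t_{i-1}$. The set $\g_\e\subset\G_-$ is the $a$-periodic continuation of the intervals $I_i$ with odd $i$, and $\G_\e:=\G_-\setminus\overline{\g_\e}$. Let $V=V(x)$ and $b=b(x_1)$ be real measurable functions, $a$-periodic in $x_1$, such that
\begin{equation*}
|V|\leqslant M,\qquad |b|\leqslant M.
\end{equation*}
We denote by $\He$ the self-adjoint operator in $L_2(\Om)$ generated by the form
\begin{equation*}
\|\nabla u\|_{L_2(\Om)}^2+(Vu,u)_{L_2(\Om)}+(bu,u)_{L_2(\G_\e)}
\end{equation*}
on the functions in $W_2^1(\Om)$ that vanish on $\G_+\cup\g_\e$. Up to a translation, the operator of \cite{BC}, \cite{BBC1} corresponds to
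\begin{equation}\label{2.1}
n=1,\qquad l_1=2\e\eta,\qquad 0<\eta<\pi/2,\qquad V=0,
\end{equation}
and $b=0$. The periodic operator of \cite{BBC2} corresponds to (\ref{2.1}) and a constant $b$.

For $\tht\in(-\pi,\pi]$, let $\He(\tht)$ be the operator generated by the same form on the cell $\Om_\e:=(0,a)\times(0,\pi)$ under the additional condition $u(a,x_2)=\E^{\iu\tht}u(0,x_2)$. Its eigenvalues $\l_1(\tht)\leqslant\l_2(\tht)\leqslant\ldots$ are continuous and $2\pi$-periodic in $\tht$. Their ranges are the bands, and the spectrum $\sigma(\He)$ is the union of the bands. A gap is a bounded component of $\RR\setminus\sigma(\He)$.

Our main result is the following.

\begin{thm}\label{th1}
There exists $\e_0>0$, depending only on $n$ and $M$, such that for $\e<\e_0$ the operator $\He$ has no gaps:
\begin{equation*}
\sigma(\He)=[\inf\sigma(\He),+\infty).
\end{equation*}
\end{thm}

In the case (\ref{2.1}) with a constant $b$, this is the conjecture of \cite[Sec.~2]{BBC2}, for an arbitrary function $\eta=\eta(\e)$. Thus the expansions of the bottom of the spectrum in \cite{BC}, \cite[Th.~2.5]{BBC1}, \cite{BBC2} determine the entire spectrum.

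The next two theorems concern a fixed operator.

\begin{thm}\label{th2}
If $\e\leqslant1/5$, then $\He$ has finitely many gaps. Moreover, there exists $c>0$ such that for all sufficiently large $\l$ at least $c\l^{1/4}$ bands contain the whole segment $[\l-c\l^{1/4},\l+c\l^{1/4}]$.
\end{thm}

\begin{thm}\label{th3}
For every $\e>0$, the number of gaps of $\He$ that meet $(-\infty,\l]$ is $o(\l)$ as $\l\to+\infty$.
\end{thm}

For comparison, by (\ref{2.5}) below at least $(a/4+o(1))\l$ bands meet $(-\infty,\l]$.

To state the asymptotics behind these theorems, we put
\begin{equation*}
N(\l,\tht):=\#\{k:\l_k(\tht)<\l\},\qquad
N_p(\l):=\frac{1}{2\pi}\int\limits_{-\pi}^{\pi}N(\l,\tht)\cos p\tht\di\tht,\quad p=0,1,\ldots
\end{equation*}
Then $N_0/a$ is the integrated density of states. Let $\rho:=(l_1+l_3+\ldots+l_{2n-1})/a$ be the share of the Dirichlet condition, and let $\chi(x_1)$ equal $1$ on $\g_\e$ and $-1$ on $\G_\e$. For $p\geqslant1$ and $m\in\ZZ$ we define
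\begin{equation}\label{2.2}
L_{p,m}:=\sqrt{p^2a^2+4\pi^2m^2},\qquad
c_{p,m}:=\frac1a\int\limits_0^a\prod_{k=1}^{|m|}\chi\Big(s+\frac{kpa}{|m|}\Big)\di s,
\end{equation}
so that $c_{p,0}=1$ and $|c_{p,m}|\leqslant1$. Here $L_{p,m}$ is the length of a periodic billiard trajectory that advances by $p$ periods and hits $\G_-$ exactly $|m|$ times. The number $c_{p,m}$ is the mean sign acquired in these reflections, relative to the Dirichlet case. We write $t_+:=\max\{t,0\}$, and $J_1$ is the Bessel function.

\begin{thm}\label{th4}
Fix $\e_1>0$ and an integer $p\geqslant1$. For all $\e\leqslant\e_1$ and $\l\geqslant\max\{2M+8,a^{-2}\}$ we have
\begin{gather}
\bigg|N_0(\l)-\frac{a}{\pi}\sum_{j=1}^{\infty}\Big(\rho\big(\l-j^2\big)_+^{1/2}+(1-\rho)\big(\l-(j-\tfrac12)^2\big)_+^{1/2}\Big)\bigg|\leqslant C\ln^2\l,\label{2.3}
\\
\bigg|N_p(\l)-\frac{a\sqrt\l}{2}\sum_{m\in\ZZ}c_{p,m}\frac{J_1(L_{p,m}\sqrt\l)}{L_{p,m}}\bigg|\leqslant C\l^{1/5},\label{2.4}
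\end{gather}
where $C$ depends only on $n$, $M$, $\e_1$ and $p$. In particular, for a fixed operator and $\l\to+\infty$,
\begin{equation}\label{2.5}
\frac{N_0(\l)}{a}=\frac\l4-\frac{\rho\sqrt\l}{2\pi}+\frac{\l^{1/4}}{2\pi^2}\sum_{m=1}^\infty\frac{\rho+(-1)^m(1-\rho)}{m^{3/2}}\sin\Big(2\pi m\sqrt\l-\frac\pi4\Big)+\Odr(\ln^2\l).
\end{equation}
\end{thm}

\begin{rem}
Theorem~\ref{th1} is false without a restriction on $\e$. Let $n=1$, $V=0$, $b=0$ and $l_2\geqslant2\pi/\sqrt3$, so that $\l_*:=\frac14+\pi^2l_2^{-2}\leqslant1$. Neumann bracketing at $x_1=t_i$ gives $\l_2(\tht)\geqslant\l_*$. The function $\sin\frac{\pi(x_1-t_1)}{l_2}\cos\frac{x_2}{2}$ on $I_2\times(0,\pi)$, continued by zero, has the Rayleigh quotient $\l_*$. It vanishes on an open set and hence is not an eigenfunction. Therefore $\l_1(\tht)<\l_*$ for all $\tht$, and the first gap is open.
\end{rem}

\section{Reduction to a first order system}

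In this section we compare $N(\l,\tht)$ with the counting function of a system of ordinary differential equations, and we prove (\ref{2.3}). Here and in Section~4, the constants $C$, $c$ and those in $\Odr(\cdot)$ depend only on $n$, $M$, $\e_1$, $p$. In particular, they do not depend on the lengths $l_i$. Until the last step we assume that
\begin{equation}\label{3.1}
V=0,\qquad b=\b=\mathrm{const},\qquad|\b|\leqslant M,\qquad\l\geqslant4,\qquad\l^{-1}\leqslant a\leqslant\e_1\pi.
\end{equation}

For a compact operator $T$, let $\nn(s,T)$ be the number of its singular values greater than $s$. It is the maximal dimension of a subspace on which $\|Tf\|>s\|f\|$ for $f\neq0$, and it satisfies the Ky Fan inequality
\begin{equation}\label{3.2}
\nn(s_1+s_2,T_1+T_2)\leqslant\nn(s_1,T_1)+\nn(s_2,T_2).
\end{equation}

Let $A_D$ and $A_\b$ be the operators $-d^2/dx_2^2$ in $L_2(0,\pi)$ with the condition $u(\pi)=0$ and with $u(0)=0$ and $u'(0)=\b u(0)$, respectively. Their resolvents differ by a rank one operator. The eigenvalues of $A_D$ are $j^2$, $j\geqslant1$. Those of $A_\b$ interlace with them and equal $(j-\frac12)^2+\Odr(1)$ by the classical Sturm--Liouville asymptotics. If $u(\pi)=0$, then
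\begin{equation}\label{3.3}
|u(0)|^2\leqslant2\|u\|\|u'\|,\qquad\|u'\|^2+\b|u(0)|^2\geqslant\tfrac12\|u'\|^2-2M^2\|u\|^2.
\end{equation}

\begin{lem}\label{lm3.1}
Let $f(t)$ be either the indicator function of $(-\infty,\l)$ or $(\l-t)_+^{1/4}$. Then for $0<\mu\leqslant1$
\begin{equation*}
\nn\big(\mu,f(A_\b)-f(A_D)\big)\leqslant C\ln^2(\l/\mu).
\end{equation*}
\end{lem}

\begin{proof}
Put $Z:=[-2M^2,\l-1]\cup[\l+1,+\infty)$. By (\ref{3.3}) and the interlacing, each of the two operators has at most two eigenvalues outside $Z$. Let $\mathcal{C}$ be the circle with the diameter $[-2M^2-1,\l]$, and let $F(z)$ be $1$ or $(\l-z)^{1/4}$, respectively. This function is holomorphic inside $\mathcal{C}$ and continuous up to $\mathcal{C}$. Hence
\begin{equation}\label{3.4}
f(t)=\frac{1}{2\pi\iu}\oint_{\mathcal{C}}\frac{F(z)}{z-t}\di z,\qquad t\in Z.
\end{equation}
On $\mathcal{C}$ we have $\dist(z,Z)\geqslant\max\{|\IM z|,\frac14\}$, and $|\IM z|$ is comparable with the arc length from $z$ to the nearer real point of $\mathcal{C}$. A dyadic subdivision therefore splits $\mathcal{C}$ into at most $C\ln\l$ arcs $\mathcal{C}_k$, where $\mathcal{C}_k$ contains a non-real point $z_k$ and has length at most $\frac12\dist(z_k,Z)$. For $z\in\mathcal{C}_k$, $t\in Z$ and any $m\geqslant 1$,
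\begin{equation*}
\bigg|\frac{1}{z-t}-\sum_{s=1}^{m}\frac{(z_k-z)^{s-1}}{(z_k-t)^{s}}\bigg|\leqslant\frac{2^{1-m}}{\dist(z_k,Z)}.
\end{equation*}
Inserting these sums into (\ref{3.4}), we obtain a linear combination $r(t)$ of the functions $(z_k-t)^{-s}$, $1\leqslant s\leqslant m$, such that $|f-r|\leqslant C2^{-m}\l^{1/4}\ln\l$ on $Z$. For some $m\leqslant C\ln(\l/\mu)$ this bound is at most $\mu/2$.

Fix $k$ and write $R_D:=(z_k-A_D)^{-1}$, $R_\b:=(z_k-A_\b)^{-1}$. Let $\phi$ span the range of $R_\b-R_D$. The identity
\begin{equation*}
R_\b^s-R_D^s=\sum_{j=0}^{s-1}R_D^j(R_\b-R_D)R_\b^{s-1-j}
\end{equation*}
shows that for all $s\leqslant m$ the range of $R_\b^s-R_D^s$ lies in the span of $\phi,R_D\phi,\ldots,R_D^{m-1}\phi$. Thus $r(A_\b)-r(A_D)$ has rank at most $Cm\ln\l$. Consequently, $f(A_\b)-f(A_D)$ is the sum of an operator of rank at most $Cm\ln\l+4$ and an operator of norm at most $\mu$.
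\end{proof}

Let $E_D$, $E_\b$ be the spectral projectors of $A_D$, $A_\b$ for $(-\infty,\l)$, and let $\EE\subset L_2(0,\pi)$ be the sum of their ranges. We put $A_i:=A_D$, $E_i:=E_D$ for odd $i$, and $A_i:=A_\b$, $E_i:=E_\b$ for even $i$. Let
\begin{equation*}
K_i:=(\l-A_i)_+^{1/2}.
\end{equation*}
The operators $E_i$, $K_i$ act in the finite-dimensional space $\EE$ and vanish on its orthogonal complement. By $E$, $K$, $Q$ we denote the multiplications by the functions of $x_1$ equal on $I_i$ to $E_i$, $K_i$, $K_i^{1/2}$, respectively.

Let $\tht\neq0$, and let $P:=-\iu\,d/dx_1$ act in $L_2((0,a);\EE)$ with the condition $u(a)=\E^{\iu\tht}u(0)$. Its inverse $G$ is compact and self-adjoint, and has the scalar kernel
\begin{equation}\label{3.5}
G(x_1,y_1)=\frac{\iu\,\E^{\iu\tht}}{\E^{\iu\tht}-1}\quad\text{for } y_1<x_1,\qquad
G(x_1,y_1)=\frac{\iu}{\E^{\iu\tht}-1}\quad\text{for } y_1>x_1.
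\end{equation}
The first order system we use is $Pu=\tau Ku$ with a real parameter $\tau$. The values $\tau=1$ and $\tau=-1$ correspond to the two directions of propagation. We introduce its monodromy matrix in $\EE$ and its counting function,
\begin{equation*}
U(\tau):=\E^{\iu\tau l_{2n}K_{2n}}\cdots\E^{\iu\tau l_1K_1},\qquad
\nu(s,\tht):=\nn(1/s,QGQ),\quad s>0.
\end{equation*}

\begin{lem}\label{lm3.2}
For $s>0$ and $p\geqslant1$,
\begin{equation*}
\int\limits_{-\pi}^{\pi}\nu(s,\tht)\di\tht=2s\sum_{i=1}^{2n}l_i\Tr K_i,\qquad
\int\limits_{-\pi}^{\pi}\nu(1,\tht)\cos p\tht\di\tht=\frac2p\IM\Tr U(1)^p.
\end{equation*}
\end{lem}

\begin{proof}
For $\tau\neq0$ the maps $\phi\mapsto GQ\phi$ and $u\mapsto\tau Qu$ are mutually inverse bijections between $\ker(QGQ-\tau^{-1})$ and $\ker(P-\tau K)$. The latter space has the same dimension as $\ker(U(\tau)-\E^{\iu\tht})$. Hence
\begin{equation*}
\nu(s,\tht)=\sum_{|\tau|<s}\dim\ker\big(U(\tau)-\E^{\iu\tht}\big),\qquad\tht\neq0.
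\end{equation*}
The unitary matrix $U(\tau)$ is analytic in $\tau\in\RR$, and $U(0)=\I$. By analytic perturbation theory for normal matrices \cite[Ch.~II]{K}, its eigenvalues can be written as $\E^{\iu\varphi_k(\tau)}$, where $\varphi_k$ are real analytic and $\varphi_k(0)=0$. We have $\varphi_k'=(-\iu U^{-1}U'\psi_k,\psi_k)$ with a suitable unit eigenvector $\psi_k$. The matrix $-\iu U^{-1}U'$ is a sum of matrices unitarily equivalent to $l_iK_i\geqslant0$. Thus each $\varphi_k$ either vanishes identically or increases strictly.

It follows that $\nu(s,\tht)$ is the total number of points of $\tht+2\pi\ZZ$ in the intervals $(\varphi_k(-s),\varphi_k(s))$. Therefore, for all $p\geqslant0$,
\begin{equation*}
\int\limits_{-\pi}^{\pi}\nu(s,\tht)\cos p\tht\di\tht=\sum_k\int\limits_{\varphi_k(-s)}^{\varphi_k(s)}\cos p\varphi\di\varphi.
\end{equation*}
Computing $\det U(\tau)$, we get $\sum_k\varphi_k(\tau)=\tau\sum_il_i\Tr K_i$, which gives the first identity. In a real orthonormal basis of $\EE$ the matrices $K_i$ are real, so $U(-1)$ is the complex conjugate of $U(1)$. This gives the second identity.
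\end{proof}

In the rest of the section we write
\begin{equation*}
\d:=\l^{-1},\qquad\ell:=\ln^2(\l/|\tht|)\geqslant\ln^2(4/\pi).
\end{equation*}
The next lemma removes the non-propagating modes.

\begin{lem}\label{lm3.3}
Suppose (\ref{3.1}) and $\tht\neq0$. Then
\begin{equation*}
\nn(1+\d,KG)-C\ell\leqslant N(\l,\tht)\leqslant\nn(1,KG).
\end{equation*}
\end{lem}

\begin{proof}
Put $\Pi_i:=I_i\times(0,\pi)$. For the functions $v$ that belong to $W_2^1(\Pi_i)$ for each $i$ and vanish on $\G_+$, we define
\begin{align*}
&\mathfrak{q}[v]:=\sum_i\|\nabla v\|_{L_2(\Pi_i)}^2+\b\sum_{i\text{ even}}\|v(\cdot,0)\|_{L_2(I_i)}^2-\l\|v\|_{L_2(\Om_\e)}^2,
\\
&\|v\|_*^2:=\sum_i\|v\|_{W_2^1(\Pi_i)}^2.
\end{align*}
By (\ref{3.3}), the associated sesquilinear form satisfies
\begin{equation}\label{3.6}
|\mathfrak{q}[v,\tilde v]|\leqslant C\l\|v\|_*\|\tilde v\|_*.
\end{equation}
The number $N(\l,\tht)$ is the maximal dimension of a subspace of the form domain of $\He(\tht)$ on which $\mathfrak{q}$ is negative definite.

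Let $v\neq0$ belong to such a subspace, and let $u(x_1)$ be the orthogonal projection of $v(x_1,\cdot)$ onto $\EE$. Then $u$ is in the domain of $P$. Since $A_i-\l\geqslant-K_i^2$,
\begin{equation*}
0>\mathfrak{q}[v]\geqslant\|Pu\|^2-\|Ku\|^2.
\end{equation*}
Thus $f:=Pu$ satisfies $\|KGf\|>\|f\|$. In particular, the linear map $v\mapsto f$ is injective, and the upper bound follows.

For the lower bound, we take a subspace $\mathfrak{L}$ of the domain of $P$, of dimension $\nn(1+\d,KG)$, on which $\|Ku\|\geqslant(1+\d)\|Pu\|$. Let $u\in\mathfrak{L}$ and $\|Pu\|=1$. By (\ref{3.5}), $\|u(x_1)\|\leqslant C|\tht|^{-1}$ for all $x_1$. The function $v:=Eu$ vanishes on $\G_+\cup\g_\e$, and in view of (\ref{3.3}) it satisfies
\begin{equation}\label{3.7}
\mathfrak{q}[v]=\|EPu\|^2-\|Ku\|^2\leqslant-2\d,\qquad\|v\|_*^2\leqslant C\l\tht^{-2}.
\end{equation}
However, $v$ is discontinuous in $x_1$. We continue it by the rule $v(x_1+a)=\E^{\iu\tht}v(x_1)$. Its jumps are then
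\begin{equation*}
g_i:=v(t_i+0)-v(t_i-0)=\pm(E_\b-E_D)u(t_i),\qquad i=1,\ldots,2n.
\end{equation*}

We make these jumps small. Let $\mu\in(0,1]$. For each $i$ we require that $u(t_i)$ be orthogonal to the eigenvectors of $E_\b-E_D$ whose eigenvalues exceed $\mu$ in modulus, and that the function $E_\b u(t_i)$ vanish at $x_2=0$. By Lemma~\ref{lm3.1}, these conditions define a subspace $\mathfrak{L}'\subset\mathfrak{L}$ of codimension at most $C\ln^2(\l/\mu)$. For $u\in\mathfrak{L}'$ the functions $g_i=g_i(x_2)$ are smooth and vanish at $0$ and $\pi$. Moreover,
\begin{equation*}
\|g_i\|\leqslant C\mu|\tht|^{-1},\qquad\|g_i''\|\leqslant C\l|\tht|^{-1},\qquad\|g_i'\|^2=-(g_i'',g_i)\leqslant C\l\mu\tht^{-2}.
\end{equation*}

Now we remove the jumps by a corrector. Let $\psi_i(x_1):=1-(x_1-t_i)/a$ on $(t_i,t_i+a)$, continued by the same rule as $v$, and put
\begin{equation*}
W(x):=\sum_{i=1}^{2n}\psi_i(x_1)g_i(x_2).
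\end{equation*}
This function vanishes on $\G_\pm$ and has the same jumps as $v$. Hence $v-W$ belongs to the form domain of $\He(\tht)$. Since $a^{-1}\leqslant\l$,
\begin{equation*}
\|W\|_*^2\leqslant C\sum_i\big(a^{-1}\|g_i\|^2+\|g_i\|_{W_2^1(0,\pi)}^2\big)\leqslant C\l\mu\tht^{-2}.
\end{equation*}
Together with (\ref{3.6}) and (\ref{3.7}), this yields
\begin{equation*}
\mathfrak{q}[v-W]\leqslant-2\l^{-1}+C\l^2\mu^{1/2}\tht^{-2}.
\end{equation*}
The right hand side is negative for $\mu=c\,\tht^4\l^{-6}$ with a sufficiently small $c$. For this $\mu$, the linear map $u\mapsto v-W$ is injective on $\mathfrak{L}'$, and $\mathfrak{q}$ is negative definite on its range. So $N(\l,\tht)\geqslant\dim\mathfrak{L}'\geqslant\dim\mathfrak{L}-C\ell$.
\end{proof}

It remains to replace $KG=Q^2G$ by $QGQ$. This is the step that decouples the two directions.

\begin{lem}\label{lm3.4}
Suppose (\ref{3.1}). Then
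\begin{equation}\label{3.8}
\int\limits_{-\pi}^{\pi}|N(\l,\tht)-\nu(1,\tht)|\di\tht\leqslant C\ln^2\l.
\end{equation}
Under the hypotheses of Theorem~\ref{th4}, the same estimate holds for general $V$ and $b$, with $\nu$ constructed for $\b=0$.
\end{lem}

\begin{proof}
We have $KG-QGQ=Q[Q,G]$, and in $L_2(0,a)\otimes\EE$
\begin{equation*}
[Q,G]=\tfrac12[\chi,G]\otimes\big((\l-A_D)_+^{1/4}-(\l-A_\b)_+^{1/4}\big).
\end{equation*}
By (\ref{3.5}), the kernel of the scalar operator $[\chi,G]$ is constant on each rectangle $I_i\times I_j$. Hence this operator has rank at most $2n$, and its norm is at most $C|\tht|^{-1}$. Also $\|Q\|\leqslant C\l^{1/4}$. Lemma~\ref{lm3.1} with $\mu=c\,\d|\tht|\l^{-1/4}$ now gives
\begin{equation*}
\nn(\d,KG-QGQ)\leqslant C\ell.
\end{equation*}
Put $s_-:=(1+2\d)^{-1}$ and $s_+:=(1-\d)^{-1}$. By Lemma~\ref{lm3.3} and (\ref{3.2}),
\begin{equation*}
\nu(s_-,\tht)-C\ell\leqslant N(\l,\tht)\leqslant\nu(s_+,\tht)+C\ell.
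\end{equation*}
Since $\nu$ is monotone in $s$, we get
\begin{equation*}
|N(\l,\tht)-\nu(1,\tht)|\leqslant\nu(s_+,\tht)-\nu(s_-,\tht)+C\ell.
\end{equation*}
We integrate in $\tht$ and use Lemma~\ref{lm3.2}. As $s_+-s_-\leqslant C\l^{-1}$ and $\Tr K_i\leqslant C\l$, we arrive at (\ref{3.8}).

Let now $V$ and $b$ be general, and let $N^{\b}$ be the counting function for $V=0$, $b=\b$. By the minimax principle, both $N(\l,\tht)$ and $N^0(\l,\tht)$ lie between $N^{M}(\l-M,\tht)$ and $N^{-M}(\l+M,\tht)$. It therefore suffices to show that the integrals of the last two functions differ by $\Odr(\ln^2\l)$.

Since $\l-M\geqslant\l/2+4\geqslant\sqrt\l\geqslant a^{-1}$, the part already proved applies at $\l\pm M$. Up to $\Odr(\ln^2\l)$, the two integrals equal $2\sum_il_i\Tr(\l\mp M-A_i)_+^{1/2}$ with $\b=\pm M$. By the asymptotics of the eigenvalues of $A_\b$, the corresponding traces differ by at most
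\begin{equation*}
\sum_{j\in\frac12\ZZ,\ j>0}\Big((\l+C_0-j^2)_+^{1/2}-(\l-C_0-j^2)_+^{1/2}\Big),\qquad C_0=C_0(M).
\end{equation*}
Each non-zero term here is bounded both by $(2C_0)^{1/2}$ and by $2C_0(\l+C_0-j^2)^{-1/2}$. We use the first bound for the last non-zero term and compare the others with an integral. The sum is then at most $(2C_0)^{1/2}+2\pi C_0$, which completes the proof.
\end{proof}

From now on $\b=0$ and $U:=U(1)$. The eigenvalues of $A_\b$ are then exactly $(j-\frac12)^2$. Lemmas~\ref{lm3.2} and~\ref{lm3.4} give (\ref{2.3}), and also
\begin{equation}\label{3.9}
N_p(\l)=\frac{1}{\pi p}\IM\Tr U^p+\Odr(\ln^2\l),\qquad p\geqslant1.
\end{equation}

\section{Trace formula}

In this section we calculate the trace in (\ref{3.9}) and finish the proof of Theorem~\ref{th4}. We denote
\begin{equation*}
\om:=\sqrt\l,\qquad\k(t):=(\om^2-t^2)_+^{1/2},\qquad q:=2np,\qquad X:=pa.
\end{equation*}
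We continue the sequence of intervals $I_i$ periodically to $i=1,\ldots,q$, so that $l_1+\ldots+l_q=X$. Let $\ZZ_i:=\ZZ$ for odd $i$ and $\ZZ_i:=\ZZ+\frac12$ for even $i$.

For each $i$, the functions $e_j(y):=(2\pi)^{-1/2}\E^{\iu jy}$, $j\in\ZZ_i$, form an orthonormal basis of $L_2(-\pi,\pi)$. They are the eigenfunctions of the operator $D_i:=-\iu\,d/dy$ with the periodic condition for odd $i$ and the antiperiodic one for even $i$. For all $j,j'\in\frac12\ZZ$,
\begin{equation*}
(e_j,e_{j'})=h(j-j'),\qquad h(t):=\frac{\sin\pi t}{\pi t},\quad h(0):=1.
\end{equation*}
Below, $r=(r_1,\ldots,r_q)$ runs over the vectors with $r_1=0$ and $r_i\in\ZZ_i$. We put $r_{q+1}:=0$ and
\begin{gather*}
w(r):=\prod_{i=1}^qh(r_{i+1}-r_i),\qquad R(r):=1+\max_i|r_i|,\qquad\bar r:=\frac1X\sum_{i=1}^ql_ir_i,
\\
S(r):=\sum_{j\in\ZZ}\sin\Big(\sum_{i=1}^ql_i\k(j+r_i)\Big),\qquad S_0(s):=\sum_{j\in\ZZ}\sin\big(X\k(j+s)\big).
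\end{gather*}

The sequence $h$ is not summable on $\frac12\ZZ$. The point of the next lemma is that the cyclic products $w(r)$ are summable, even with a weight.

\begin{lem}\label{lm4.1}
We have
\begin{gather}
\sum_r|w(r)|R(r)^{4/5}\leqslant C,\label{4.1}
\\
\IM\Tr U^p=\frac12\sum_rw(r)S(r)+\Odr(\om^{2/5}).\label{4.2}
\end{gather}
\end{lem}

\begin{proof}
Let $h_k$ be the convolution of $k$ copies of $|h|$ on $\frac12\ZZ$. Since $|h|\in\ell_s(\frac12\ZZ)$ for all $s>1$, the Young inequality shows that the same holds for every $h_k$. The differences $r_{i+1}-r_i$ determine $r$, their sum is zero, and $R(r)^{4/5}\leqslant\sum_i(1+|r_{i+1}-r_i|)^{4/5}$. Hence the sum in (\ref{4.1}) is at most
\begin{equation*}
q\sum_{t\in\frac12\ZZ}(1+|t|)^{4/5}|h(t)|\,h_{q-1}(-t).
\end{equation*}
This is finite, because $(1+|t|)^{4/5}h(t)\in\ell_6$ and $h_{q-1}\in\ell_{6/5}$.

We put $y=\pi-x_2$ and identify $L_2(0,\pi)$ with the subspace of odd functions in $L_2(-\pi,\pi)$. The eigenfunctions of $A_i$ become $\sin jy$, where $j\in\ZZ_i$ and $j>0$. The operator $F_i:=\E^{\iu l_i\k(D_i)}$ commutes with the reflection $\mathcal{R}\colon e_j\mapsto e_{-j}$, and its restriction to the odd functions is $\E^{\iu l_iK_i}$. For $F:=F_q\cdots F_1$, the operator
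\begin{equation}\label{4.3}
F-\I=\sum_{i=1}^qF_q\cdots F_{i+1}(F_i-\I)
\end{equation}
has finite rank, and
\begin{equation}\label{4.4}
\Tr U^p-\dim\EE=\tfrac12\Tr(F-\I)-\tfrac12\Tr\mathcal{R}(F-\I).
\end{equation}
Expanding successively in the eigenbases of $D_{i+1},\ldots,D_q$, we find
\begin{equation*}
|(F_q\cdots F_{i+1}e_j,e_{-j})|\leqslant h_{q-i+1}(2j).
\end{equation*}
For $j\in\ZZ_i$ with $|j|\geqslant\om$ we have $(F_i-\I)e_j=0$. By (\ref{4.3}) and the H\"older inequality with $h_k\in\ell_{5/3}$,
\begin{equation*}
|\Tr\mathcal{R}(F-\I)|\leqslant2\sum_{i=1}^q\ \sum_{j\in\ZZ_i,\,|j|<\om}h_{q-i+1}(2j)\leqslant C\om^{2/5}.
\end{equation*}

Next we expand the trace of the $i$th term of (\ref{4.3}) in all $q$ eigenbases, regarding the missing factors as identity operators. The resulting series over $(j_1,\ldots,j_q)\in\ZZ_1\times\ldots\times\ZZ_q$ converges absolutely by (\ref{4.1}), since only finitely many values of $j_i$ contribute. Summation over $i$ gives
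\begin{equation*}
\Tr(F-\I)=\sum_{j_1,\ldots,j_q}\Big(\E^{\iu\sum_il_i\k(j_i)}-1\Big)\prod_{i=1}^qh(j_{i+1}-j_i),\qquad j_{q+1}:=j_1.
\end{equation*}
We substitute $j_i=j+r_i$ and take the imaginary part. In view of (\ref{4.4}), this proves (\ref{4.2}).
\end{proof}

The shifts $r_i$ can now be replaced by their mean value.

\begin{lem}\label{lm4.2}
For all $r$ we have $|S(r)-S_0(\bar r)|\leqslant C\om^{2/5}R(r)^{4/5}$.
\end{lem}

\begin{proof}
We write $R=R(r)$. Both sums have $\Odr(\om)$ non-zero terms, which settles the case $R\geqslant\om^{3/4}$. Let $R<\om^{3/4}$. Only $\Odr(R)$ non-zero terms have $|j|>\om-2R$, and $R\leqslant\om^{2/5}R^{4/5}$. We discard these terms and denote by $\Delta$ the modulus of the difference of the remaining sums.

If $d:=\om-|t|\geqslant2R$ and $|s|\leqslant R$, then
\begin{equation}\label{4.5}
c\,\om^{1/2}d^{-3/2}\leqslant-\k''(t+s)=\frac{\om^2}{(\om^2-(t+s)^2)^{3/2}}\leqslant C\om^{1/2}d^{-3/2}.
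\end{equation}
We estimate $\Delta$ in two ways. First, we apply the Taylor formula at $t+\bar r$. The linear terms cancel by the definition of $\bar r$, and so
\begin{equation*}
\Big|\sum_il_i\k(t+r_i)-X\k(t+\bar r)\Big|\leqslant CXR^2\om^{1/2}d^{-3/2}.
\end{equation*}
Comparing the sums term by term, we get
\begin{equation}\label{4.6}
\Delta\leqslant C\int\limits_0^\infty\min\{1,XR^2\om^{1/2}z^{-3/2}\}\di z\leqslant CX^{2/3}R^{4/3}\om^{1/3}.
\end{equation}

Second, we estimate each sum separately by van der Corput's theorem \cite[Th.~5.9]{T}: if $\varphi$ is real and $c\Lambda\leqslant|\varphi''|\leqslant C\Lambda$ on an interval of length at most $Y$, where $Y\geqslant1$, then the sum of $\E^{\iu\varphi(j)}$ over the integers of this interval is $\Odr(Y\Lambda^{1/2}+\Lambda^{-1/2})$. We split the range of summation according to the sign of $j$ and to the conditions $Y\leqslant\om-|j|<2Y$, where $Y=1,2,4,\ldots$ and $Y\leqslant\om$. By (\ref{4.5}) and the positivity of the $l_i$, the theorem applies to both phases with $\Lambda=X\om^{1/2}Y^{-3/2}$. Since $X\leqslant C$,
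\begin{equation}\label{4.7}
\Delta\leqslant C\sum_Y\big(X^{1/2}\om^{1/4}Y^{1/4}+X^{-1/2}\om^{-1/4}Y^{3/4}\big)\leqslant CX^{-1/2}\om^{1/2}.
\end{equation}
The product of (\ref{4.6}) to the power $3/5$ and (\ref{4.7}) to the power $2/5$ gives $\Delta\leqslant CX^{1/5}R^{4/5}\om^{2/5}$.
\end{proof}

\begin{lem}\label{lm4.3}
For all $m\in\ZZ$ we have $\sum_rw(r)\E^{2\pi\iu m\bar r}=c_{p,m}$.
\end{lem}

\begin{proof}
Put $s_i:=2\pi ml_i/X$ and $B:=\E^{\iu s_qD_q}\cdots\E^{\iu s_1D_1}$. Expansion in the eigenbases shows that the sum in question equals $(Be_0,e_0)$. For $m=0$ this is $1$.

Let $m\neq0$. The operator $\E^{\iu s_iD_i}$ maps $u(y)$ to $u(y+s_i)$, where $u$ is continued periodically for odd $i$ and antiperiodically for even $i$. Consider the point $y+2\pi m(X-x_1)/X$ as $x_1$ decreases from $X$ to $0$. It moves by $s_i$ while $x_1$ passes through $I_i$. Hence, for almost every $y$, the ratio $(Be_0)(y)/e_0(y)$ is the product of the values of $\chi$ at those $x_1\in(0,X)$ for which the moving point is an odd multiple of $\pi$. There are $|m|$ such $x_1$, and they are spaced by $X/|m|$. When $y$ is uniformly distributed in $(-\pi,\pi)$, the first of them is uniformly distributed in $(0,X/|m|)$. Thus $(Be_0,e_0)$ is the mean value of the integrand in (\ref{2.2}), which has both $X/|m|$ and $a$ as periods.
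\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}]
The estimate (\ref{2.3}) was obtained in Section~3. The Fourier transform of the indicator function of a disc gives
\begin{equation*}
\int\limits_{\RR}\frac{\sin(X\k(t))}{X}\,\E^{-2\pi\iu mt}\di t=\frac12\iint\limits_{z^2+t^2<\om^2}\E^{\iu(Xz-2\pi mt)}\di z\di t=\pi\om\frac{J_1(\om L_{p,m})}{L_{p,m}}.
\end{equation*}
These numbers are summable in $m$, because
\begin{equation}\label{4.8}
J_1(z)=\Big(\frac{2}{\pi z}\Big)^{1/2}\sin\Big(z-\frac\pi4\Big)+\Odr(z^{-3/2}),\qquad z\geqslant1.
\end{equation}
The function $S_0$ is continuous and $1$-periodic. Hence the Poisson formula
\begin{equation*}
S_0(s)=\pi X\om\sum_{m\in\ZZ}\frac{J_1(\om L_{p,m})}{L_{p,m}}\,\E^{2\pi\iu ms}
\end{equation*}
holds for every $s$. By Lemmas~\ref{lm4.1}--\ref{lm4.3},
\begin{equation*}
\IM\Tr U^p=\frac12\sum_rw(r)S_0(\bar r)+\Odr(\om^{2/5})=\frac{\pi pa\om}{2}\sum_{m\in\ZZ}c_{p,m}\frac{J_1(\om L_{p,m})}{L_{p,m}}+\Odr(\om^{2/5}).
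\end{equation*}
Together with (\ref{3.9}), this is (\ref{2.4}). The same calculation with $X=0$ gives
\begin{equation*}
\sum_{j\in\ZZ}\k(j+s)=\frac{\pi\om^2}{2}+\om\sum_{m=1}^\infty\frac{J_1(2\pi m\om)}{m}\cos2\pi ms.
\end{equation*}
We take $s=0$ and $s=\frac12$. Then (\ref{2.5}) follows from (\ref{2.3}) and (\ref{4.8}).
\end{proof}

\section{Gaps in the spectrum}

In this section we prove Theorems~\ref{th1}--\ref{th3}. If $\l\notin\sigma(\He)$, then $N(\l,\tht)$ does not depend on $\tht$, by the continuity of the band functions. Thus
\begin{equation}\label{5.1}
\l\notin\sigma(\He)\quad\Longrightarrow\quad N_p(\l)=0\quad\text{for all }p\geqslant1.
\end{equation}
We shall also use the inequality (cf.\ \cite{B19})
\begin{equation}\label{5.2}
\max\Big\{\Big|\sin\Big(z-\frac\pi4\Big)\Big|,\ 3^{-3/2}\Big|\sin\Big(3z-\frac\pi4\Big)\Big|\Big\}\geqslant\frac16,\qquad z\in\RR.
\end{equation}
To check it, put $y=z-\pi/4$, so that the second sine equals $\cos3y$. If $|\sin y|\leqslant\frac16$, then $|\cos3y|=|\cos y|(1-4\sin^2y)\geqslant\frac{\sqrt{35}}{6}\cdot\frac89>\frac{3^{3/2}}{6}$.

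\begin{proof}[Proof of Theorem~\ref{th1}]
Let $\e\leqslant1$ be so small that $a^{-2}\geqslant2M+8$ and $\pi^2a^{-2}-2M^2-M\geqslant a^{-2}$. For $\tht=\pi$ the functions in the form domain are antiperiodic in $x_1$, so $\|\partial u/\partial x_1\|\geqslant\pi a^{-1}\|u\|$. By (\ref{3.3}),
\begin{equation*}
\l_1(\pi)\geqslant\pi^2a^{-2}-2M^2-M\geqslant a^{-2}.
\end{equation*}
Hence the first band contains every $\l$ with $\inf\sigma(\He)\leqslant\l\leqslant a^{-2}$.

By (\ref{4.8}) and (\ref{5.2}), there is an absolute constant $k\in\mathbb{N}$ such that
\begin{equation*}
\max\Big\{|J_1(z)|,\frac13|J_1(3z)|\Big\}\geqslant\frac{1}{8\sqrt z},\qquad z\geqslant k.
\end{equation*}
Let $\l=\om^2\geqslant a^{-2}$. We apply (\ref{2.4}) with $\e_1=1$ for $p=k$ and $p=3k$. The term with $m=0$ equals $\frac{\om}{2p}J_1(pa\om)$, and $z:=ka\om\geqslant k$. The other terms add up to $\Odr(a\om^{1/2})$, since $|c_{p,m}|\leqslant1$ and $L_{p,m}\geqslant2\pi|m|$. Therefore
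\begin{equation*}
\max\{|N_k(\l)|,|N_{3k}(\l)|\}\geqslant\om^{1/2}\Big(\frac{1}{16k^{3/2}a^{1/2}}-C\Big),
\end{equation*}
where $C$ depends only on $n$ and $M$. For $\e<\e_0(n,M)$ the right hand side is positive, and $\l\in\sigma(\He)$ by (\ref{5.1}).
\end{proof}

From now on the operator is fixed. By (\ref{2.4}) and (\ref{4.8}), as $\om\to+\infty$,
\begin{equation}\label{5.3}
N_p(\om^2)=a\Big(\frac{\om}{2\pi}\Big)^{1/2}\big(\Phi_p(\om)+o(1)\big),\qquad
\Phi_p(\om):=\sum_{m\in\ZZ}\frac{c_{p,m}}{L_{p,m}^{3/2}}\sin\Big(\om L_{p,m}-\frac\pi4\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th2}]
We apply (\ref{5.2}) to the terms with $m=0$ and estimate the others by their moduli:
\begin{equation*}
\max\{|\Phi_1(\om)|,|\Phi_3(\om)|\}\geqslant a^{-3/2}\Big(\frac16-2\zeta\Big(\frac32\Big)\Big(\frac\e2\Big)^{3/2}\Big),
\end{equation*}
where $\zeta$ is the Riemann zeta-function. For $\e\leqslant1/5$ the right hand side is positive, since $2\zeta(\frac32)10^{-3/2}<0.166$. Hence $\max\{|N_1(\l)|,|N_3(\l)|\}\geqslant2c_1\l^{1/4}$ for large $\l$, with some $c_1>0$.

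The positive and negative parts of $N(\l,\cdot)-N_0(\l)$ have equal mean values, and the sum of these mean values is at least $|N_p(\l)|$ for each $p\geqslant1$. So for large $\l$
\begin{equation*}
\max_\tht N(\l,\tht)\geqslant N_0(\l)+c_1\l^{1/4},\qquad\min_\tht N(\l,\tht)\leqslant N_0(\l)-c_1\l^{1/4}.
\end{equation*}
Let $\l_\pm:=\l\pm c\l^{1/4}$. The series in (\ref{2.5}) is uniformly continuous in $\sqrt\l$, and $\sqrt{\l_+}-\sqrt{\l_-}\to0$. Hence $N_0(\l_+)-N_0(\l_-)=(ac/2+o(1))\l^{1/4}$, and
\begin{equation*}
\max_\tht N(\l_-,\tht)-\min_\tht N(\l_+,\tht)\geqslant\Big(2c_1-\frac{ac}{2}+o(1)\Big)\l^{1/4}\geqslant c\l^{1/4}
\end{equation*}
if $c$ is small and $\l$ is large. If $\min_\tht N(\l_+,\tht)<k\leqslant\max_\tht N(\l_-,\tht)$, then $\min\l_k<\l_-$ and $\max\l_k\geqslant\l_+$, so the $k$th band contains $[\l_-,\l_+]$. In particular, $\sigma(\He)$ contains a half-line. Only finitely many bands meet its complement, and so the number of gaps is finite.
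\end{proof}

For larger $\e$ the term with $m=0$ need not dominate in (\ref{5.3}). We show that $\Phi_1$ is nevertheless rarely small.

\begin{lem}\label{lm5.1}
Let $\e>0$ be arbitrary and $\mathcal{Z}_\mu:=\{\om\geqslant0:|\Phi_1(\om)|\leqslant\mu\}$. Then the upper density
\begin{equation*}
d(\mu):=\limsup_{T\to+\infty}T^{-1}\big|\mathcal{Z}_\mu\cap[0,T]\big|
\end{equation*}
tends to zero as $\mu\to+0$.
\end{lem}

\begin{proof}
Write $L_m:=L_{1,m}=\pi\sqrt{\e^2+4m^2}$ for $m\geqslant0$. Let $\mathbb{G}$ be the compact group of characters of the discrete additive group generated by these numbers, equipped with the Haar probability measure. Put $\alpha_0:=L_0^{-3/2}$, $\alpha_m:=2c_{1,m}L_m^{-3/2}$ for $m\geqslant1$, and
\begin{equation*}
\Psi(g):=\IM\Big(\E^{-\iu\pi/4}\sum_{m\geqslant0}\alpha_mg(L_m)\Big),\qquad g\in\mathbb{G}.
\end{equation*}
This function is continuous, and $\Phi_1(\om)=\Psi(g_\om)$, where $g_\om(L):=\E^{\iu\om L}$. By the Weyl criterion, $g_\om$ is equidistributed in $\mathbb{G}$. So $d(\mu)$ is at most the measure of the closed set $\{|\Psi|\leqslant\mu\}$, and it suffices to prove that the random variable $\Psi$ has no atoms.

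We call $m$ and $m'$ equivalent if $L_m/L_{m'}\in\QQ(\e^2)$. In characteristic zero, square roots of elements from distinct square classes of a field are linearly independent over this field. Hence the groups generated by $\{L_m:m\in\mathcal{M}\}$, for the different equivalence classes $\mathcal{M}$, form a direct sum. It follows that $\Psi$ is the sum of the independent random variables
\begin{equation*}
\Psi_{\mathcal{M}}:=\IM(\E^{-\iu\pi/4}f_{\mathcal{M}}),\qquad f_{\mathcal{M}}(g):=\sum_{m\in\mathcal{M}}\alpha_mg(L_m).
\end{equation*}
By L\'evy's theorem \cite{L}, a convergent series of independent random variables has no atoms if the product of the masses of their largest atoms is zero. We call a class non-trivial if it contains some $m$ with $\alpha_m\neq0$. We shall show that for such a class every atom of $\Psi_{\mathcal{M}}$ has mass at most $1/2$, and that there are infinitely many such classes.

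Let $\mathcal{M}$ be non-trivial. For each $g$, the function $\om\mapsto f_{\mathcal{M}}(gg_\om)$ is the boundary value of a non-constant bounded holomorphic function in the upper half-plane. It therefore takes each value only on a null set. By the Fubini theorem and the invariance of the Haar measure, $f_{\mathcal{M}}$ has no atoms. Suppose that $\Psi_{\mathcal{M}}=y$ on a set of measure greater than $1/2$. The map $g\mapsto\bar g$ preserves the measure, and it conjugates $f_{\mathcal{M}}$ because the $\alpha_m$ are real. Hence on a set of positive measure both $\IM(\E^{-\iu\pi/4}f_{\mathcal{M}})$ and $\IM(\E^{-\iu\pi/4}\overline{f_{\mathcal{M}}})$ equal $y$. On this set $f_{\mathcal{M}}=-\sqrt2\,y$, which is a contradiction.

Next, the set $\{m:\alpha_m\neq0\}$ has positive lower density. Indeed, for $p=1$ and $m\geqslant1$ the integrand in (\ref{2.2}) has the period $a/m$, takes the values $\pm1$, and can jump only at the points congruent to some $t_i$ modulo $a/m$. If all the numbers $mt_i/a$ lie within $1/8$ of integers, the integrand is constant on three quarters of its period, and so $|c_{1,m}|\geqslant1/2$. Such $m$ form a Bohr set, which has positive lower density.

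It remains to check that each class has density zero. If $\e$ is transcendental, each class consists of one element. Let $\e$ be algebraic, and fix $m_0\in\mathcal{M}$. The primes $\varpi$ that split completely in $\QQ(\iu\e)$ have positive Dirichlet density, so the sum of their reciprocals diverges. For each of them we fix an embedding of $\QQ(\iu\e)$ into the field of $\varpi$-adic numbers. After discarding finitely many primes, we may assume that $2$, $\iu\e$ and $\e^2+4m_0^2$ are $\varpi$-adic units. For $m\in\mathcal{M}$ the number
\begin{equation*}
\e^2+4m^2=(2m-\iu\e)(2m+\iu\e)
\end{equation*}
then has even valuation. The two factors differ by a unit, so the first one cannot have valuation $1$. Thus $\mathcal{M}$ avoids $\varpi-1$ residue classes modulo $\varpi^2$. By the Chinese remainder theorem, its upper density is at most $\prod_\varpi\big(1-(\varpi-1)\varpi^{-2}\big)=0$. So finitely many classes cannot cover $\{m:\alpha_m\neq0\}$, and the proof is complete.
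\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
Fix $\mu>0$. By (\ref{5.1}) and (\ref{5.3}), if $\om$ is large and $\om^2$ lies in a gap, then $\om\in\mathcal{Z}_{\mu/2}$. The function $\Phi_1$ is uniformly continuous. Hence there is $s>0$ such that each segment $[ks,(k+1)s]$, $k=0,1,\ldots$, that meets $\mathcal{Z}_{\mu/2}$ is contained in $\mathcal{Z}_\mu$. The number of such segments with $ks\leqslant\sqrt\l$ is at most $(d(\mu)+o(1))s^{-1}\sqrt\l$.

The function $N_0$ is non-decreasing and takes distinct integer values in distinct gaps. By (\ref{2.5}), for $ks\leqslant\sqrt\l$ the number of gaps meeting $[k^2s^2,(k+1)^2s^2]$ is therefore at most
\begin{equation*}
N_0\big((k+1)^2s^2\big)-N_0(k^2s^2)+1\leqslant\frac{as}{2}\sqrt\l+\Odr(\l^{1/4}).
\end{equation*}
Thus at most $\frac a2(d(\mu)+o(1))\l$ gaps meet $(-\infty,\l]$. We let $\mu\to+0$ and apply Lemma~\ref{lm5.1}.
\end{proof}

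\end{document}
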